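\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{{\Bbbk}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The isotropy group of a simple derivation]{On the isotropy group of a simple derivation: a short proof of the theorem of Montagard, Pan and Rittatore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic zero and let $n\geq 2$. Montagard, Pan and Rittatore proved that the automorphisms of $\K[x_1,\dots,x_n]$ commuting with a simple derivation form a group whose identity component is algebraic, unipotent and of dimension at most $n-2$. They also proved that this dimension is attained, and that the whole group is algebraic exactly when it is connected. We give a short proof of these statements from textbook facts. In particular, the dimension bound is obtained by integrating one closed $1$-form, without any structure theorem for free unipotent actions.
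\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic zero and $A=\K[x_1,\dots,x_n]$, with $n\geq 2$. We write $\der(A)$ for the $A$-module of $\K$-derivations of $A$, and regard its elements as polynomial vector fields on $\A^n$. An ideal $I\subset A$ is \emph{stable} under $D\in\der(A)$ if $D(I)\subset I$, and $D$ is \emph{simple} if $0$ and $A$ are its only stable ideals.

\begin{defi}
The \emph{isotropy group} of $D\in\der(A)$ is
\[
\aut(D)=\{\varphi\in\aut(\A^n) : \varphi^*D=D\varphi^*\},\qquad\text{where }\varphi^*f=f\circ\varphi .
\]
It is a closed subgroup of the ind-group $\aut(\A^n)$, and $\aut(D)^0$ denotes its identity component.
\end{defi}

Simple derivations have few symmetries. Baltazar \cite{Ba16} observed that, if $D$ is simple, only the identity of $\aut(D)$ can fix a point. Mendes and Pan \cite{MP} proved that $\aut(D)$ is then trivial for $n=2$. In arbitrary dimension one has the main result of Montagard, Pan and Rittatore \cite[Theorems 3.2, 3.4, 4.7 and Corollaries 3.6, 4.13]{MPR}.

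\begin{thm}\label{thm:main}
Let $D\in\der(A)$ be simple.
\begin{enumerate}
\item[(a)] The group $\aut(D)^0$ is a unipotent affine algebraic group acting freely on $\A^n$. It has at most countable index in $\aut(D)$ and contains every algebraic subgroup of $\aut(D)$.
\item[(b)] The group $\aut(D)$ is algebraic if and only if it is connected, if and only if all its elements are algebraic.
\item[(c)] One has $\dim\aut(D)^0\leq n-2$.
\end{enumerate}
Moreover, for every $n\geq 2$ equality holds in {\rm (c)} for some simple derivation.
\end{thm}

The proof in \cite{MPR}, which is the only one we know,\footnote{The group $\aut(D)$ is also studied in the lecture notes \cite{PR}, of which we have seen only the opening.} draws on several outside results. Parts (a) and (b) are deduced from results of Furter and Kraft \cite{FK} on ind-groups and on fixed points of semisimple automorphisms. Part (c) rests on a theorem of Derksen, van den Essen, Finston and Maubach \cite{DEFM}: if a unipotent group $U$ of dimension $n-1$ acts freely on $\A^n$, then $\A^n\cong U\times\A^1$ equivariantly. This is followed by a triangular normal form for $\lie(U)$ and a descent to two variables. Sharpness is proved by induction, using Shamsuddin's simplicity criterion.

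The purpose of this note is to prove Theorem \ref{thm:main} without these results. The main change is in (c), where we adjoin $D$ to the Lie algebra $\fu$ of $\aut(D)^0$. If the bound failed, $\K D\oplus\fu$ would trivialize the tangent bundle of $\A^n$. A nonzero character of $\fu$ would then define a closed $1$-form, whose primitive would be a nonconstant polynomial killed by $D$. No quotient, change of coordinates or induction is needed.

The individual devices are known. Integrating the forms dual to a basis of \emph{commuting} derivations is the method behind a theorem of Nowicki \cite{No}; see the proof by Kraft and Regeta in \cite[Proposition 5.2]{KR}. The other borrowed arguments are credited where they occur.

Section \ref{sec:prelim} lists the standard facts that we assume. Parts (a) and (b) are proved in Section \ref{sec:alg}. Part (c) and its sharpness are proved in Section \ref{sec:dim}. We do not revisit the applications to translations and to $n=3,4$ given in \cite[\S5]{MPR}.

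\section{Preliminaries}\label{sec:prelim}

We recall what it means that $\aut(\A^n)$ is an ind-group (see \cite[\S5]{FK}). The automorphisms of degree at most $d$ form an affine variety $\aut(\A^n)_d$, closed in $\aut(\A^n)_{d+1}$. Composition, inversion and evaluation at points are given by morphisms on these varieties. A subset of $\aut(\A^n)$ is closed when its intersection with each $\aut(\A^n)_d$ is closed.

\begin{defi}
A subset or subgroup of $\aut(\A^n)$ is \emph{algebraic} if it is closed and of bounded degree. An automorphism is \emph{algebraic} if it lies in an algebraic subgroup.
\end{defi}

Thus algebraic subgroups are linear algebraic groups. If $Y$ and $Z$ are irreducible algebraic subsets, then so are $Y^{-1}$, the translates of $Y$, and the closure $\overline{YZ}$.

\begin{rem}\label{rem:facts}
We use the following textbook facts; see \cite{Hu} for the first three.
\begin{enumerate}
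\item A linear algebraic group contains the semisimple part of each of its elements. The closed subgroup generated by a semisimple element is the product of a torus and a finite group.
\item A unipotent group over $\K$ is connected. Its Lie algebra is nilpotent, and acts by nilpotent operators in every finite-dimensional rational representation.
\item If $U\subset\aut(\A^n)$ is an algebraic subgroup, then $A$ is a union of finite-dimensional rational $U$-modules. Differentiating the action embeds $\lie(U)$ in $\der(A)$. A linear map $A\to A$ that commutes with $U$ also commutes with $\lie(U)$.
\item A polynomial $1$-form is an $A$-linear map $\omega:\der(A)\to A$. Its differential is the $A$-bilinear map
\[
d\omega(\xi,\eta)=\xi\bigl(\omega(\eta)\bigr)-\eta\bigl(\omega(\xi)\bigr)-\omega\bigl([\xi,\eta]\bigr).
\]
If $d\omega=0$, then $\omega=df$ for some $f\in A$. (When $\omega=\sum w_i\,dx_i$ with all $w_i$ homogeneous of degree $e$, take $f=\frac1{e+1}\sum x_iw_i$.)
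\end{enumerate}
\end{rem}

\section{Isotropy of simple derivations: algebraicity and unipotence}\label{sec:alg}

In this section $D$ is a simple derivation and $G=\aut(D)$. The first assertion of the next lemma is Baltazar's. The argument for it in \cite[\S2]{Ba26} gives the second as well.

\begin{lem}\label{lem:free}
An element $\varphi\neq\Id$ of $G$ fixes no point of $\A^n$. A derivation $\xi\neq0$ that commutes with $D$ vanishes at no point of $\A^n$.
\end{lem}

\begin{proof}
Let $T$ be $\varphi^*-\Id$ or $\xi$. Since $T\neq 0$ and $DT=TD$, the ideal generated by $T(A)$ is nonzero and $D$-stable, hence equal to $A$. But a fixed point of $\varphi$, or a zero of $\xi$, would be a common zero of $T(A)$.
\end{proof}

Algebraicity now follows from the classical argument for groups generated by irreducible sets (compare \cite[\S7.5]{Hu}).

\begin{pro}\label{pro:alg}
The component $G^0$ is an algebraic subgroup of at most countable index in $G$.
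\end{pro}

\begin{proof}
By Lemma \ref{lem:free}, the map $G\to\A^n$, $\varphi\mapsto\varphi(0)$, is injective. So every algebraic subset of $G$ has dimension at most $n$. Among the irreducible algebraic subsets of $G$ containing $\Id$, choose one of maximal dimension and call it $H$.

Let $Y\subset G$ be an irreducible algebraic subset and let $y\in Y$. The closure of $y^{-1}YH$ is irreducible, algebraic and contains $H$, so it equals $H$. Hence
\[
Y\subset YH\subset yH .
\]
Taking $Y=H^{-1}$ and $y=\Id$ shows that $H$ is a subgroup. Taking for $Y$ the irreducible components of $G\cap\aut(\A^n)_d$ shows that this variety meets only finitely many left cosets of $H$. Therefore there are at most countably many cosets, and every union of cosets is closed. Thus $H$ is closed, open and connected in $G$, that is, $H=G^0$.
\end{proof}

For unipotence it is enough to exclude torsion. We do so by the counting argument explained by Serre in \cite[\S1]{Se}.

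\begin{pro}\label{pro:unip}
The group $G$ is torsion-free. Every algebraic subgroup of $G$ is unipotent and contained in $G^0$.
\end{pro}

\begin{proof}
Suppose that $\varphi=(f_1,\dots,f_n)\in G$ has prime order $\ell$. By Lemma \ref{lem:free} and the Nullstellensatz, $\sum h_i(f_i-x_i)=1$ for some $h_i\in A$. Let $R\subset\K$ be the ring generated by $1/\ell$ and the coefficients of the $f_i$ and $h_i$. As $R$ is a finitely generated ring, its quotient by a maximal ideal is a finite field $F$, and $\operatorname{char}F\neq\ell$. The identities $\varphi^\ell=\Id$ and $\sum h_i(f_i-x_i)=1$ persist over $F$. So $\varphi$ induces a permutation of $F^n$ all of whose orbits have $\ell$ elements. This is absurd, since $\ell$ does not divide $|F|^n$.

Thus $G$ is torsion-free, and in particular contains no nontrivial torus or finite group. By Remark \ref{rem:facts}(1), every algebraic subgroup of $G$ is unipotent. It is therefore connected, and lies in $G^0$.
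\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Part (a) is the conjunction of the three statements above. If $G$ is connected, it is algebraic by Proposition \ref{pro:alg}. If $G$ is algebraic, so are its elements. If all its elements are algebraic, they lie in $G^0$ by Proposition \ref{pro:unip}, so $G$ is connected.
\end{proof}

\section{Isotropy of simple derivations: the bound and its sharpness}\label{sec:dim}

\begin{thm}\label{thm:dim}
If $D\in\der(A)$ is simple, then $\dim\aut(D)^0\leq n-2$.
\end{thm}

\begin{proof}
Let $\fu\subset\der(A)$ be the Lie algebra of the unipotent group $\aut(D)^0$. By Remark \ref{rem:facts}, it is nilpotent and consists of locally nilpotent derivations commuting with $D$.

First, $D\notin\fu$. Indeed, if $D$ were locally nilpotent, then $f\mapsto\sum_i (D^if)(0)\,t^i/i!$ would be a homomorphism of $\K$-algebras $A\to\K[t]$. Its kernel would be a proper $D$-stable ideal, and nonzero because $n\geq2$.

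Now suppose that $\dim\fu\geq n-1$, and consider the Lie algebra $\fg=\K D\oplus\fu$. By Lemma \ref{lem:free}, evaluation at any point of $\A^n$ is an injective linear map $\fg\to\K^n$. Hence $\dim\fg=n$, and for a basis $\xi_1,\dots,\xi_n$ of $\fg$ the polynomial $\det\bigl(\xi_i(x_j)\bigr)$ has no zero. It is thus a nonzero constant, so $\xi_1,\dots,\xi_n$ is a basis of the $A$-module $\der(A)$.

Since $\fu$ is nilpotent and nonzero, $[\fg,\fg]=[\fu,\fu]\subsetneq\fu$. Choose a nonzero linear form $\omega:\fg\to\K$ vanishing on $D$ and on $[\fg,\fg]$, and extend it $A$-linearly to a $1$-form $\omega:\der(A)\to A$. For $\xi,\eta\in\fg$ the functions $\omega(\xi)$ and $\omega(\eta)$ are constant, so
\[
d\omega(\xi,\eta)=-\omega\bigl([\xi,\eta]\bigr)=0 .
\]
As $\fg$ spans $\der(A)$ over $A$, the form $\omega$ is closed. Hence $\omega=df$ for a nonconstant $f\in A$. Then $Df=\omega(D)=0$, so $fA$ is a nonzero proper $D$-stable ideal, a contradiction.
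\end{proof}

It remains to show that the bound is attained. We use a derivation from the family in \cite[Example 4.12 and Corollary 4.13]{MPR}, and check its simplicity directly. As in the usual proof of Shamsuddin's criterion, we look at a minimal element of a stable ideal, but we treat all the variables at once.

\begin{pro}\label{pro:example}
For every $m\geq0$, the derivation
\[
D=\partial_u+(1+uv)\,\partial_v+\sum_{i=1}^m v^i\,\partial_{z_i}
\]
of $\K[u,v,z_1,\dots,z_m]$ is simple.
\end{pro}

\begin{proof}
Order the monomials lexicographically, with $z_m>\dots>z_1>v>u$. Let $I\neq0$ be a $D$-stable ideal, and choose $0\neq f\in I$ whose leading monomial $M$ is as small as possible. Put $j=\deg_vM$. We claim that
\begin{equation}\label{eq:darboux}
Df=juf .
\end{equation}
The operator $D-uv\partial_v$ sends each monomial to a combination of smaller ones. The operator $uv\partial_v-ju$ sends a monomial $N$ of $f$ to $(\deg_vN-j)\,uN$. If this is nonzero, then the inequality $N<M$ is decided before the exponent of $u$ is reached, so $uN<M$. Thus all monomials of $Df-juf\in I$ are smaller than $M$, which proves \eqref{eq:darboux}.

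It now suffices to show that every nonzero solution $f$ of \eqref{eq:darboux} is constant. For $g=\sum g_i(u)v^i\in\K[u,v]$ we have
\begin{equation}\label{eq:coef}
Dg-jug=\sum_i\bigl(g_i'+(i-j)ug_i+(i+1)g_{i+1}\bigr)v^i .
\end{equation}
Also, by comparing degrees,
\begin{equation}\label{eq:deg}
h'+cuh\notin\K\qquad\text{for all }0\neq h\in\K[u]\text{ and }c\in\K^*.
\end{equation}

Assume first that $f=\sum_{i=0}^r f_i(u)v^i\in\K[u,v]$, with $f_r\neq0$. By \eqref{eq:coef} we have $f_r'+(r-j)uf_r=0$, so \eqref{eq:deg} gives $r=j$, and then $f_r\in\K^*$. If $r>0$, the next coefficient gives $f_{r-1}'-uf_{r-1}=-rf_r\in\K^*$, against \eqref{eq:deg}. Hence $j=r=0$ and $f$ is constant.

Assume next that $f\notin\K[u,v]$. The $\partial_{z_i}$ commute with $D-ju$, so they preserve the solutions of \eqref{eq:darboux}. Differentiating $f$ suitably, we obtain a solution $g+\sum c_iz_i$ with $g,c_i\in\K[u,v]$ and the $c_i$ not all zero. Differentiating once more shows that each $c_i$ is a solution. By the first case, $j=0$ and all $c_i$ lie in $\K$. Therefore
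\[
Dg=-\sum_{i=1}^m c_iv^i\in\K[v]\setminus\K .
\]
In particular $g\notin\K[u]$, so $r=\deg_vg>0$. By \eqref{eq:coef}, the coefficient of $v^r$ gives $g_r'+rug_r\in\K$, which contradicts \eqref{eq:deg}.
\end{proof}

\begin{cor}\label{cor:sharp}
For $m=n-2$, the derivation of Proposition \ref{pro:example} satisfies $\aut(D)^0\cong\G_a^{n-2}$.
\end{cor}

\begin{proof}
The translations in $z_1,\dots,z_{n-2}$ commute with $D$ and form a connected algebraic group of dimension $n-2$. By Theorem \ref{thm:dim}, this group is all of $\aut(D)^0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
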